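\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent{\sc Step #1:} #2.}

\title[Everywhere dense shocks]{Typical smooth data can generate everywhere dense shocks in a system of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent
{\sc Abstract.} By a theorem of Schaeffer, generic smooth data for a convex scalar conservation law produce locally finitely many shocks. Caravenna and Spinolo found a $3\times3$ system for which an open set of data produces infinitely many. We show that, for systems, the extreme opposite of Schaeffer's conclusion can be the typical behavior. We construct a strictly hyperbolic, genuinely nonlinear $3\times3$ system with a uniformly convex entropy and with the following property. For every smooth periodic profile $\varphi$ outside three subspaces of infinite codimension, and for every small $\eps>0$, the solution with datum $\eps\varphi$ exists globally, and its shocks are dense in the real line at all times larger than a constant multiple of $1/\eps$. We also prove that, for an open set of fluxes, an open set of Schwartz data generates shocks that are dense in a fixed rectangle. In particular, generic solutions of systems need not be continuous on an open dense set.

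\medskip\noindent{\sc Keywords:} conservation laws, generic regularity, dense shocks, periodic solutions.

\medskip\noindent{\sc MSC (2020):} 35L65, 35L67.\par}

\tableofcontents

\section{Introduction}
This paper studies the set of discontinuities that smooth data generate for the Cauchy problem
\begin{equation}\label{e:cl}
\partial_tu+\partial_x f(u)=0,\qquad u(0,\cdot)=u_0 .
\end{equation}
The flux $f$ is smooth near $0\in\R^N$. The system is \emph{strictly hyperbolic} if $Df(u)$ has real eigenvalues $\lambda_1<\dots<\lambda_N$. We write $r_i$, $l_i$ for dual bases of right and left eigenvectors. The system is \emph{genuinely nonlinear} if the $r_i$ can be oriented so that $g_i:=\nabla\lambda_i\cdot r_i>0$. An \emph{$i$-shock} of a solution is a Lipschitz curve $x=\gamma(t)$ such that $u(t,\cdot)$ jumps at $\gamma(t)$ for every $t$ in its domain, the jump being a Lax shock of the $i$-th family for a.e.~$t$.

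In the scalar case the generic picture is simple.

\begin{theorem}[Schaeffer \cite{Sch}]
Let $N=1$ and let $f$ be smooth and uniformly convex. For all $u_0$ in a residual subset of the Schwartz space $\mathcal S(\R)$, the entropy solution is smooth off a locally finite family of shocks.
\end{theorem}

Piecewise smoothness is a basic hypothesis in the analysis of many approximations, see for example \cite{GX}, so one would like to know what remains of this theorem for $N>1$. Data of small total variation have a unique global \emph{admissible solution} \cite{Gl,Bre}. It is continuous off countably many curves and points \cite{BL}, and it has $SBV$ regularity \cite{BiC}. Finer regularity is known for a special system whose shock and rarefaction curves coincide \cite{DG}. On the other hand, Caravenna and Spinolo \cite{CS} proved that for one of the $3\times3$ systems of Baiti and Jenssen \cite{BJ} an open set of smooth data produces infinitely many shocks in a compact set. They obtain these shocks by repeated reflection between two converging $2$-shocks.

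Two questions are left open by this example. First, does a partial regularity theorem survive, so that generic solutions are at least smooth off a closed nowhere dense set? Second, are infinitely many shocks confined to specially prepared data? Solutions with dense shocks have been constructed in \cite{BCo,GJ}, but there the dense pattern is built into a particular initial datum, and this does not bear on generic smooth data.

We answer both questions in the negative.

\begin{theorem}\label{T:main}
There is a strictly hyperbolic, genuinely nonlinear $3\times3$ system, with a uniformly convex entropy, for which the following holds. For every $\kappa>0$ there are $\eps_0,K>0$ such that, if $0<\eps\le\eps_0$ and $u_0$ is $1$-periodic with
\begin{equation}\label{e:data}
\|u_0\|_{W^{1,\infty}}\le\eps,\qquad \operatorname{osc}\big(l_i(0)\cdot u_0\big)\ge\kappa\eps\quad(i=1,2,3),
\end{equation}
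then:
\begin{enumerate}
\item the admissible solution exists for all $t\ge0$, and its total variation over a period is at most $C\eps$;
\item for every $t\ge K/\eps$ and every $i=1,2,3$, the positions of the $i$-shocks at time $t$ are dense in $\R$.
\end{enumerate}
\end{theorem}

The second result concerns data on the line. It only requires the following property of a strictly hyperbolic, genuinely nonlinear $3\times3$ system.
\begin{itemize}
\item[(S)] Near $u=0$, every interaction of two shocks produces three shocks of nonzero strength.
\end{itemize}

\begin{theorem}\label{T:line}
Assume {\rm(S)}. For every $\eps>0$ there are a nonempty open rectangle $\Omega$ and a nonempty open set $\mathfrak B\subseteq\mathcal S(\R;\R^3)$ of data with total variation less than $\eps$ such that, for every $u_0\in\mathfrak B$, the $3$-shocks of the admissible solution are dense in $\Omega$. Property {\rm(S)} holds for the system of Theorem~\ref{T:main}, and for a nonempty set of smooth fluxes that is open in the $C^2$ topology.
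\end{theorem}

We add a few comments.
\begin{itemize}
\item Let $\varphi$ be smooth and periodic, with no component $l_i(0)\cdot\varphi$ constant. Such profiles form an open dense set. Theorem~\ref{T:main} applies to $\eps\varphi$, and to a $C^1$ neighborhood of it, for all small $\eps$. The solution is then continuous on no open subset of a half-plane. This is the sense in which dense shocks are typical. Since $\eps_0$ depends on $\kappa$, we do not claim that these data are dense in a fixed ball.
\item Theorem~\ref{T:line} is set in the same framework as \cite{Sch,CS}. By the Baire theorem, it excludes any generic partial regularity theorem for genuinely nonlinear systems. The obstruction is stable under perturbations of the flux, and it is not removed by a convex entropy.
\item Theorem~\ref{T:main} holds for every system satisfying conditions (R1)--(R4) of \S\,\ref{ss:rich}. Our example is explicit, but it is not a model from continuum physics.
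\end{itemize}

The starting point of the proof is the reflection mechanism of \cite{BJ,CS}. To pass from an infinite sequence of shocks to a dense set, we have to deal with three difficulties.
\begin{itemize}
\item We need a mechanism that fills a region. Two nearby $2$-shocks reflect a shock back and forth for a long time, and so emit a long, closely spaced train of $3$-shocks. A $1$-shock crossing this train converts it into a train of $2$-shocks, and two of these form a much longer channel of comparable width. We show that one merging of $2$-shocks starts this chain reaction at arbitrarily small scales.
\item The shocks involved are extremely weak, and periodic data necessarily contain rarefactions. We prove a one-sided Lipschitz estimate, which implies that no shock is ever extinguished. The model here is the work of Bressan and Coclite \cite{BCo}. For a class of $2\times2$ systems they use approximations without compression waves to prove such an estimate, the persistence of shocks, and a bound on the separation of characteristics. In their approximations the number of shocks never increases. Here it does, and we argue by induction on the generation of the waves.
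\item The solution must be controlled beyond the reach of Glimm's theorem. As in \cite{GL}, Riemann invariants make the interactions of higher order. We bound the remaining wave production by the entropy dissipation.
\end{itemize}

The material is arranged as follows. In \S\,\ref{s:over} we collect known facts, and in \S\,\ref{s:int} we analyze the interactions. In \S\,\ref{s:con} we construct the system and the chain reaction. The two theorems are proved in \S\,\ref{s:proof}.

\section{Overview of previous results}\label{s:over}
From now on $N=3$. The constants $C,c>0$, and those in $O(\cdot)$, depend only on $f$ unless we say otherwise. After a linear change of $(t,x)$ that preserves the period, we may assume that $f(0)=0$ and
\begin{equation}\label{e:norm}
\lambda_1(0)=-a,\qquad\lambda_2(0)=0,\qquad\lambda_3(0)=b,\qquad \frac1a+\frac1b=1 .
\end{equation}
In particular $a,b>1$ and $ab=a+b$.

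\subsection{Wave curves}
Let $R_i(\sigma)u$ be the integral curve of $r_i$ through $u$, and let $S_i(\sigma)u$ be the smooth Hugoniot curve. Rarefactions have \emph{size} $\sigma>0$ and shocks have size $\sigma<0$. The \emph{strength} is $|\sigma|$. With a suitable parametrization,
\begin{equation}\label{e:cubic}
S_i(\sigma)u=R_i(\sigma)u-\sigma^3\sum_{k\ne i}c_{ki}(u)r_k(u)+O(\sigma^4),\qquad
c_{ki}=\frac{g_i\,\mu_{ki}}{12(\lambda_k-\lambda_i)},
\end{equation}
where $\mu_{ki}:=l_k\cdot(Dr_i\,r_i)$. The second order contact is classical. To obtain the coefficient, apply $l_k(u)$ to the Rankine--Hugoniot relation. The shock speed is $\lambda_i+g_i\sigma/2+O(\sigma^2)$, so the terms of order three give
\[
g_i\mu_{ki}\int_0^\sigma s\Big(s-\frac\sigma2\Big)ds-(\lambda_k-\lambda_i)c_{ki}\sigma^3=0 .
\]

\subsection{The wave front-tracking approximation}\label{ss:wft}
We use the following facts from \cite[Chapters 7--10]{Bre}. A front-tracking approximation is piecewise constant. Its jumps are shock fronts, rarefaction fronts, and non-physical fronts, which travel at a fixed speed larger than all the $\lambda_i$. Only two fronts meet at a time.

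At an interaction, the \emph{accurate} solver uses the waves of the exact Riemann solution. The \emph{simplified} solver keeps the incoming sizes, adds them if the families agree, and puts the remaining jump into a non-physical front. A physical front keeps its size when it crosses a non-physical one. In all cases the strength created, and the change in the sizes, are $O(|\sigma\sigma'|)$, where $\sigma,\sigma'$ are the incoming sizes. The standard algorithm on the line uses the accurate solver whenever $|\sigma\sigma'|$ exceeds a threshold that tends to $0$, and it keeps the total variation below $C\operatorname{TotVar}u_0$.

Consider a sequence of approximations with small total variation and converging data. If the speed errors, the sizes of the rarefaction fronts and the total non-physical strength tend to $0$, then the sequence converges in $L^1_{\rm loc}$, at every time, to the admissible solution. This statement localizes to domains of determinacy. A periodic solution is called admissible if it is so locally, and it is then unique.

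Finally, if an admissible solution jumps along a Lipschitz curve $\gamma$, then for a.e.~$t$ the jump is a Lax shock with speed $\gamma'(t)$.

\section{Preliminary results concerning shock interactions}\label{s:int}

\subsection{Systems with Riemann invariants}\label{ss:rich}
We consider the following conditions.
\begin{itemize}
\item[(R1)] There are coordinates $w=(w_1,w_2,w_3)$, vanishing at $u=0$, with $r_i=\partial_iu$, where $\partial_i=\partial/\partial w_i$.
\item[(R2)] There is an entropy $\eta$ with $D^2\eta(0)>0$.
\item[(R3)] For $\{i,j,k\}=\{1,2,3\}$ we have $c_{ki}(0)>0$ and $(j-i)\,\partial_jc_{ki}(0)>0$.
\item[(R4)] The ratio $(\lambda_3-\lambda_2)/(\lambda_2-\lambda_1)$ is irrational at $u=0$. By \eqref{e:norm}, this means that $b$ is irrational.
\end{itemize}
Under (R1) we measure the size of an $i$-wave by the jump $\sigma=[w_i]$. We set $p=(\sigma^-)^3$, where $\sigma^-=\max\{-\sigma,0\}$. Across an $i$-wave with left state $w$, the other invariants jump by
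\[
[w_k]=d_{ki}(w,\sigma):=c_{ki}(w,\sigma)\,(\sigma^-)^3 ,
\]
where $c_{ki}(w,\sigma)$ is smooth and $c_{ki}(w,0)$ is the coefficient in \eqref{e:cubic}.

\begin{lemma}\label{l:int}
Assume {\rm(R1)} and {\rm(R3)}. Consider two approaching waves whose states satisfy $|w|\le V$, with $V$ small.
\begin{enumerate}
\item Let the waves belong to families $i<j$, and set $I=p_i|\sigma_j|+p_j|\sigma_i|$. Their sizes change by $O(I)$. The outgoing wave of the third family has strength between $cI$ and $CI$. It is a shock if both incoming waves are shocks, and a rarefaction if exactly one of them is.
\item Let both waves belong to family $i$, with sizes $\sigma,\sigma'$, and set $A=((\sigma+\sigma')^-)^3-p-p'$. The outgoing $k$-wave, $k\ne i$, has size $-(c_{ki}(0)+O(V))A$. If both incoming waves are shocks, the outgoing $i$-wave has size between $\sigma+\sigma'-CA$ and $\sigma+\sigma'$. Otherwise it has size $\sigma+\sigma'$.
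\end{enumerate}
In particular {\rm(S)} holds. New shocks arise only from two shocks, and new rarefactions only from a shock and a rarefaction.
\end{lemma}

\begin{proof}
Let $\Delta_m$ be the outgoing minus the incoming size in family $m$. The total jump of $w_m$ is unchanged. Hence $-\Delta_m$ equals the change in the sum of the terms $d_{ml}$, $l\ne m$. The derivatives of $d_{ml}$ are $O(V^2)$.

(1) The left state of the $i$-wave changes by $-\sigma_je_j+O(p_j+|\Delta|)$. That of the $j$-wave changes by $\sigma_ie_i+O(p_i+|\Delta|)$. It follows that $|\Delta|\le CI+CV^2|\Delta|$, so $|\Delta|\le CI$. For the third family $k$ we then get
\[
\Delta_k=p_i\sigma_j\,\partial_jc_{ki}(0)-p_j\sigma_i\,\partial_ic_{kj}(0)+O(VI).
\]
By (R3), $\partial_jc_{ki}(0)>0>\partial_ic_{kj}(0)$, and the claim follows.

(2) Let $w,w'$ be the left states of the incoming waves. Then $\Delta_k=-B+O(V^2|\Delta|)$ for $k\ne i$, where
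\[
B=d_{ki}(w,\sigma+\sigma')-d_{ki}(w,\sigma)-d_{ki}(w',\sigma').
\]
We claim that $B=(c_{ki}(0)+O(V))A$. For two shocks, $B$ is a smooth function of $(\sigma,\sigma')$ that vanishes on both axes. Its Taylor expansion starts with $c_{ki}(w,0)A$, and $A=3|\sigma\sigma'|(|\sigma|+|\sigma'|)$. The remainder also vanishes on the axes, so it is $O(VA)$.

For a shock and a rarefaction, we use the relations
\[
\partial_\sigma d_{ki}=-3(c_{ki}(0)+O(V))(\sigma^-)^2,\qquad \partial_id_{ki}=O(V)(\sigma^-)^2 .
\]
If the rarefaction is on the right, we integrate the derivative of $s\mapsto d_{ki}(w,\sigma+s)$ over $[0,\sigma']$. If it is on the left, we integrate that of $s\mapsto d_{ki}(w+se_i,\sigma+\sigma'-s)$ over $[0,\sigma]$. This proves the claim.

Finally, $-\Delta_i$ is the sum of the terms $d_{ik}\ge0$ of the two new waves. It is $O(|\Delta|^3)$, and it vanishes when these waves are rarefactions.
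\end{proof}

\subsection{An open set of fluxes}
Set $B^k_{ij}=l_k\cdot D^2f\,(r_i,r_j)$, evaluated at $u=0$.

\begin{lemma}\label{l:open}
Property {\rm(S)} holds if
\begin{equation}\label{e:open}
B^i_{ii}>0,\qquad B^k_{ii}<0\ \ (k\ne i),\qquad B^1_{23}<0,\qquad B^2_{13}>0,\qquad B^3_{12}<0 .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $Df\,r_i=\lambda_ir_i$ gives $g_i=B^i_{ii}$ and $l_k\cdot(Dr_i\,r_j)=B^k_{ij}/(\lambda_i-\lambda_k)$ for $k\neq i$. Resolve the interaction along the three smooth curves $S_m$. The outgoing sizes are smooth functions of the incoming sizes $\sigma,\sigma'<0$, and the new ones vanish when $\sigma\sigma'=0$. For families $i<j$, the Taylor expansion of second order gives
\[
\sigma_k=\sigma\sigma'\Big(\frac{(\lambda_j-\lambda_i)B^k_{ij}}{(\lambda_i-\lambda_k)(\lambda_j-\lambda_k)}+o(1)\Big)<0 .
\]
For two $i$-shocks, \eqref{e:cubic} gives $\sigma_k=-3|\sigma\sigma'|(|\sigma|+|\sigma'|)(c_{ki}(0)+o(1))$, and
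\[
c_{ki}(0)=-\frac{B^i_{ii}B^k_{ii}}{12(\lambda_k-\lambda_i)^2}>0 .
\]
All outgoing sizes are negative, so this is the Lax solution.
\end{proof}

Conditions \eqref{e:open} are open in the $C^2$ topology. They are satisfied by
\[
f_k(u)=(k-2)u_k+u_k^2-u_i^2-u_j^2+(-1)^ku_iu_j,\qquad\{i,j,k\}=\{1,2,3\}.
\]

\section{Construction of the counter-example}\label{s:con}

\subsection{The system}
We look for a semi-Hamiltonian, or rich, system \cite{Ts,Se} built from the Euler--Poisson--Darboux equation.

\begin{lemma}\label{l:ex}
There is a strictly hyperbolic, genuinely nonlinear system satisfying {\rm(R1)--(R4)}.
\end{lemma}

\begin{proof}
We work near $\bar w=(1,2,3)$, and translate the coordinates at the end. Set $\pi_m(w)=\prod_{l\ne m}(w_m-w_l)$.

\step1{the speeds} Let $Q=\sum_m\psi_m(w_m)/\pi_m(w)$, where the $\psi_m$ are quadratic polynomials with $\psi_m(\bar w_m)=0$. Each summand satisfies $(w_j-w_i)\partial_i\partial_jQ=\partial_jQ-\partial_iQ$. Hence the functions $\lambda_i:=\partial_iQ$ satisfy
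\begin{equation}\label{e:lam}
\partial_j\lambda_i=\frac{\lambda_j-\lambda_i}{w_j-w_i}\qquad(i\ne j).
\end{equation}
By choosing $\psi_i'(\bar w_i)$ and $\psi_i''(\bar w_i)$, we can prescribe $\lambda_i(\bar w)$ and $g_i(\bar w)=\partial_i\lambda_i(\bar w)$. We take $\lambda(\bar w)=(-1,0,\sqrt2)$ and $g_i(\bar w)=g$, with $g>0$ small.

\step2{the conserved quantities} By \eqref{e:lam}, the form $\sum_i\lambda_i\,\partial_iP\,dw_i$ is closed whenever
\begin{equation}\label{e:epd}
(w_j-w_i)\,\partial_i\partial_jP=\partial_iP-\partial_jP\qquad(i\ne j).
\end{equation}
The product $\prod_l(z-w_l)$ solves \eqref{e:epd} for every $z$. Therefore so does the vector $E(w)$ of the three elementary symmetric polynomials. Since the product vanishes at $z=w_m$, so do the polynomials
\[
P_m(w)=-\frac1{\pi_m(\bar w)}\int_{\bar w_m}^{w_m}\prod_l(z-w_l)\,dz=\frac12(w_m-\bar w_m)^2+O(|w-\bar w|^3).
\]
Define
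\[
u=E(w)-E(\bar w)+\sum_mP_m(w)\sum_{k\ne m}(k-m)\,\partial_kE(\bar w),\qquad\eta=P_1+P_2+P_3 .
\]
The map $w\mapsto u$ is a local diffeomorphism, because $DE(\bar w)$ is invertible. Define $f$ by $\partial_if=\lambda_i\partial_iu$, and define the entropy flux in the same way. Then $\partial_iu$ is an eigenvector of $Df$ with eigenvalue $\lambda_i$. Since $\nabla\eta(\bar w)=0$, the Hessian of $\eta$ is positive definite in the $u$ variables as well. This gives (R1), (R2) and (R4).

\step3{the signs} We have $\partial_i^2E=0$, so $\mu_{ki}(\bar w)=k-i$. By \eqref{e:cubic}, $c_{ki}(\bar w)>0$. Differentiating \eqref{e:lam} with respect to $w_i$ yields
\[
\partial_jg_i=\frac{2(\lambda_j-\lambda_i)}{(w_j-w_i)^2}-\frac{g_i}{w_j-w_i}.
\]
For distinct $i,j,k$, the values at $\bar w$ of $\partial_j\mu_{ki}$ and $\partial_j(\lambda_k-\lambda_i)$ do not depend on $g$. Hence, at $\bar w$,
\[
\partial_j\log c_{ki}=\frac{2(\lambda_j-\lambda_i)}{g\,(j-i)^2}+O(1)\qquad\text{as }g\to0 .
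\]
For small $g$ this has the sign of $j-i$, which proves (R3).
\end{proof}

\subsection{A wave pattern with dense shocks}\label{ss:web}
This paragraph is purely geometric. A \emph{$\delta$-web} consists of three families $\Gamma_1,\Gamma_2,\Gamma_3$ of Lipschitz curves $x=\gamma(t)$, each defined from its starting time on, with the two properties below. We call the elements of $\Gamma_i$ \emph{$i$-curves}.
\begin{itemize}
\item[(W1)] Every $i$-curve satisfies $|\gamma'-\lambda_i(0)|\le\delta$.
\item[(W2)] If curves of two different families meet at a point after both have started, then a curve of the third family starts at that point.
\end{itemize}
The web is \emph{tame} on a time interval $J$ if, in addition:
\begin{itemize}
\item[(W3)] For $s\le t$ in $J$, any two curves of the same family that are defined at time $s$ satisfy $|\gamma(t)-\tilde\gamma(t)|\le2|\gamma(s)-\tilde\gamma(s)|$.
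\end{itemize}
In particular, two such curves coincide once they have met.

The basic reflection is the one in \cite{BJ,CS}. Let $\gamma<\tilde\gamma$ be $2$-curves, and let a $1$-curve meet $\tilde\gamma$ at time $s_0$, after all three have started. The $1$-curve goes on to meet $\gamma$, where a $3$-curve starts. This $3$-curve crosses $\tilde\gamma$ at a time $s_1$, where a new $1$-curve starts, and so on. As long as $\gamma<\tilde\gamma$ and $\delta$ is small, we obtain $3$-curves that leave the strip at \emph{exit times} $s_1<s_2<\dots$, with
\begin{equation}\label{e:bounce}
c\,(\tilde\gamma-\gamma)(s_m)\le s_{m+1}-s_m\le C(\tilde\gamma-\gamma)(s_m).
\end{equation}

\begin{proposition}\label{p:web}
Set $R_*=1/(8b)$. For every sufficiently large $\Lambda$ there is $\delta_0>0$ with the following property. Consider a $\delta$-web, $\delta\le\delta_0$, that is tame on $[t_*,t_*+\Lambda]$. Assume that for some $s_0\le t_*-7$:
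\begin{enumerate}
\item two $2$-curves satisfy $\gamma<\tilde\gamma$ on $[s_0,t_*[$ and meet at $(t_*,x_*)$;
\item a $1$-curve meets $\tilde\gamma$ at time $s_0$, after it and $\gamma,\tilde\gamma$ have started;
\item a $2$-curve $\zeta_0$ starts before $t_*-7$, and $1/2\le\zeta_0(t_*)-x_*\le2$.
\end{enumerate}
Then, at time $t_*+\Lambda R_*$, the $3$-curves are dense in the interval $x_*+[\Lambda/64,3\Lambda/64]$.
\end{proposition}

\begin{proof}
We may take $(t_*,x_*)=(0,0)$ and $\delta\Lambda\le1/100$. All constants below are independent of $\Lambda$ and $\delta$.

\step1{$2$-curves at every small scale} We have $(\tilde\gamma-\gamma)(t)\le2\delta|t|$ for $t<0$. By \eqref{e:bounce}, for every $r\in\,]0,6]$ there is a $3$-curve with exit time $-r+O(\delta r)$.

We construct $2$-curves $\zeta_n$, with $x_n:=\zeta_n(0)$, such that $\zeta_n$ starts before time $-(5/2-1/b)x_n$ and $1/3\le x_{n+1}/x_n\le2/3$. The curve $\zeta_0$ is given. Suppose that $\zeta_n$ has been found. All the following positions and times are correct up to $O(\delta x_n)$.

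A $3$-curve with exit time $-2x_n$ meets $\zeta_n$ at time $-(2-1/b)x_n$. By \eqref{e:norm}, the $1$-curve starting there follows the line $x=-a(t+x_n)$. A $3$-curve with exit time $-3x_n/2$ follows the line $x=b(t+3x_n/2)$. These two curves meet at
\[
x=\frac{x_n}2,\qquad t=-\Big(3-\frac1b\Big)\frac{x_n}2,
\]
which is $x_n/(2a)$ later than the start of the $1$-curve. The $2$-curve starting at this point is $\zeta_{n+1}$.

As a consequence, every interval $[z,3z]$ with $0<z\le1/2$ contains some $x_n$.

\step2{$1$-curves at every small scale} A $3$-curve with exit time in $[-\delta x_n,0[$ crosses $\zeta_n$. This produces a $1$-curve $\beta_n$ that starts at time $x_n/b+O(\delta x_n)$ and satisfies
\begin{equation}\label{e:beta}
\beta_n(t)=a(x_n-t)+O(\delta x_n)\qquad\text{for }t\le4x_n .
\end{equation}

\step3{a channel emits a train of $3$-curves} Let $0<d\le R\le R_*$. An \emph{$(R,d)$-channel} is a pair of $2$-curves that start before time $R$, lie in $|x|\le R$ at time $R$, and are distinct and at distance at most $d$ throughout $[R,\Lambda R]$. During this time interval they stay in $|x|\le2R$.

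Choose $x_n\in[4bR,12bR]$. The curve $\beta_n$ starts after time $R$, to the right of the channel, and it crosses the channel before time $15bR$. By \eqref{e:bounce}, for large $\Lambda$ we obtain $3$-curves $\alpha_0,\dots,\alpha_q$ whose exit times $\tau_0<\dots<\tau_q$ split $[\Lambda R/2,\Lambda R]$ into intervals of length at most $Cd$. By (W1) and (W3), as long as $t\le\min\{7\Lambda R,\Lambda\}$ and the curves have left the channel,
\begin{equation}\label{e:train}
\alpha_j(t)=b(t-\tau_j)+O(R),\qquad|\alpha_{j+1}(t)-\alpha_j(t)|\le Cd .
\end{equation}

\step4{the train produces a longer channel} We claim that if $R':=7\Lambda R\le R_*$, then an $(R,d)$-channel gives rise to an $(R',C_*d)$-channel. Here $C_*$ does not depend on $\Lambda$.

Choose $x_n\in[2\Lambda R,6\Lambda R]$. By \eqref{e:beta} and \eqref{e:train}, the curve $\beta_n$ meets $\alpha_j$ at
\[
x=x_n-\tau_j+O(R),\qquad t=\frac{x_n}b+\frac{\tau_j}a+O(R).
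\]
For large $\Lambda$, this happens after $\beta_n$ has started, after $\tau_q$, and before $R'$. Let $\xi_j$ be the $2$-curve starting at this point. At time $R'$ it lies in $|x|\le R'$.

Consecutive starting points are within $Cd$ of each other. By (W3), $|\xi_{j+1}-\xi_j|\le C_*d$ on $[R',\Lambda R']$. Moreover,
\[
\xi_0(R')-\xi_q(R')\ge\Lambda R/2-O(R)\ge\Lambda R/4 .
\]
Up to time $\Lambda R'$ this distance can decrease by at most $2\delta\Lambda R'<\Lambda R/4$. Hence some pair $\xi_j,\xi_{j+1}$ is still distinct at time $\Lambda R'$. By (W3) it is distinct on all of $[R',\Lambda R']$. If $\Lambda\ge C_*$, then also $C_*d\le R'$, and the claim is proved.

\step5{conclusion} Fix $m\ge1$ and set $R=R_*(7\Lambda)^{-m}$. If $x_n\in[R/6,R/2]$, then $\gamma$ and $\zeta_n$ form an $(R,R)$-channel. Applying Step 4 $m$ times, we obtain an $(R_*,d_m)$-channel with
\[
d_m=R_*\Big(\frac{C_*}{7\Lambda}\Big)^m\le7^{-m}.
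\]
By \eqref{e:train}, at time $\Lambda R_*$ its $3$-curves run from $O(1)$ to $\Lambda/16+O(1)$ with gaps at most $Cd_m$. Since $m$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{Proof roadmap}
We must show that the shocks of the solution contain a tame web, and that the configuration of Proposition~\ref{p:web} occurs.
\begin{itemize}
\item[\S\,\ref{ss:def}:] we define periodic front-tracking approximations.
\item[\S\,\ref{ss:quant}:] we bound their total variation for all times.
\item[\S\,\ref{ss:ole}:] we prove the one-sided estimate.
\item[\S\,\ref{ss:pers}:] we show that shocks persist, and we construct the web.
\item[\S\,\ref{ss:gen}:] we show that shocks form in every family.
\item[\S\,\ref{ss:end}:] we find two merging $2$-shocks and complete the proof of Theorem~\ref{T:main}.
\item[\S\,\ref{ss:line}:] we prove Theorem~\ref{T:line}.
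\end{itemize}
In \S\S\,\ref{ss:def}--\ref{ss:end} we assume (R1)--(R4) and \eqref{e:data}. We set
\[
V=C_0\eps,\qquad T_0=c_0/V,
\]
where $C_0$ is a large constant and $c_0$ is a small one. The constants $C$ do not depend on $C_0$ or $c_0$, and $\eps$ is so small that $T_0\ge1$.

\subsection{Wave front-tracking approximation: definition}\label{ss:def}
The approximation depends on a large integer $M$ and on a small parameter $\nu$, with $1/\nu$ an integer.

Write each $w_i(0,\cdot)$ as a constant plus its increasing part plus its decreasing part. Replace the increasing part by a step function on a grid of mesh $\nu$. Replace the decreasing part by a step function on a grid of mesh $2^{-M}$. We shift the six grids so that they are disjoint. The result is periodic. Each upward jump is a rarefaction front. We split each downward jump of size $\sigma$ into a shock of the same size and a non-physical front of strength $O(|\sigma|^3)$. The strength of a non-physical front is $|[w]|$, and we regard these fronts as a fourth family, with $p=0$.

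Shock fronts travel with the Rankine--Hugoniot speed. Rarefaction fronts travel with the mean of $\lambda_i$ on their two sides, and they are never split. To avoid triple points we perturb the speeds of physical fronts, periodically, by at most $\nu|\sigma|$. Two rarefaction fronts of the same family never meet.

As in \cite{Br92}, the choice of the solver is governed by \emph{orders}. Initial physical fronts have order $0$, and non-physical fronts have order $M+1$. A physical front keeps its order when it crosses a front of another family. When two shocks merge, the one of lower order continues, with ties broken arbitrarily. When a shock meets a rarefaction of the same family, the stronger one continues. A new physical front has order one more than the larger order of its parents. Two physical fronts interact by the simplified solver exactly when one of them has order $M$. A \emph{trajectory} is a front followed from its birth to its end according to these rules.

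On $[0,T]$, two trajectories meet at most $C(1+T)$ times modulo the period. By induction on the order, the number of trajectories is finite. By Lemma~\ref{l:int}, shocks are born only from two shocks. Hence
\begin{equation}\label{e:count}
\text{the number of shock trajectories per period on $[0,T]$ is at most }n_0(M,T),
\end{equation}
independently of $\nu$.

If $\alpha<\beta$ are two $i$-fronts at a given time, we obtain, by adding the jumps of $\lambda_i$,
\begin{equation}\label{e:speed}
\dot x_\beta-\dot x_\alpha=\sum_{\omega}h_\omega\sigma_\omega+O(E),\qquad c\le h_\omega\le C .
\end{equation}
The sum runs over the $i$-fronts in $[x_\alpha,x_\beta]$, endpoints included. The quantity $E$ is the total strength of the other fronts in this interval.

\subsection{Wave front-tracking approximation: quantitative interaction estimates}\label{ss:quant}
Let $\mathcal V(t)$ be the total strength of the fronts in a period. Assume for the moment that
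\begin{equation}\label{e:boot}
\mathcal V(t)\le V,\qquad|w|\le V
\end{equation}
on the time interval under consideration. By Lemma~\ref{l:int}, an interaction creates strength at most $CV|\sigma\sigma'|$. This holds for the simplified solver too, since the remaining jump is $O(I)$ or $O(|A|)$, and it holds for crossings with non-physical fronts.

We use wave tracing \cite{Liu} on a time interval $J$ of length at most $T_0$. We split the fronts of order at least $m$ into \emph{elementary waves} of constant mass, so that the strength of a front is the total mass it carries. At an interaction, the incoming mass is passed on to the outgoing front of the same family and type, if this has order at least $m$. Any surplus ends there, and any deficit is covered by a new elementary wave. Let $\mathfrak m_m$ be the total mass, per period, of all the elementary waves occurring during $J$.

Two elementary waves meet at most $C(1+|J|)\le Cc_0/V$ times modulo the period. Therefore $\mathfrak m_0\le V+Cc_0\mathfrak m_0^2$. The same holds on every initial part of $J$, so induction over the interactions gives $\mathfrak m_0\le2V$.

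New mass of order at least $m$ requires a parent of order at least $m-1$. If $\mathcal V_m$ denotes the strength per period of the fronts of order at least $m$, then
\[
\mathfrak m_m\le\mathcal V_m(\inf J)+Cc_0\mathfrak m_0\mathfrak m_{m-1}\le\mathcal V_m(\inf J)+\tfrac12\mathfrak m_{m-1}.
\]
Initially $\mathcal V_m\le V(3/4)^m$ for all $m$. The last inequality shows that the constant in such a bound is at most tripled on each interval $J$. Hence
\begin{equation}\label{e:tail}
\mathcal V_m(t)\le C_T(3/4)^m\qquad(t\le T),
\end{equation}
uniformly in $M$ and $\nu$. The case $m=M+1$ bounds the non-physical fronts.

An \emph{$i$-line} is a Lipschitz curve whose slope is $\lambda_i(0)+O(V)$. Elementary waves of the other families are transversal to it. The bound $\mathfrak m_0\le2V$ therefore has the following consequences on $J$, if $c_0$ is small.
\begin{itemize}
\item[(T1)] The total strength of the fronts of other families that cross an $i$-line is at most $Cc_0$.
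\item[(T2)] If $E(t)$ is the strength of the fronts of other families within distance $D$ of an $i$-line, then $\int_JE\,dt\le Cc_0D$.
\item[(T3)] Along a forward chain of physical fronts of one family, the crossings multiply the strength by a total factor in $[1/2,2]$.
\end{itemize}
Merging shocks at least add their strengths. So (T3) implies that a group of shocks of total strength $\Sigma$ has descendants of total strength at least $\Sigma/2-2m$, where $m$ is the strength removed by cancellation with rarefactions. A new rarefaction front is weaker than its rarefaction parent, by a factor $CV^2$. So (T3) also implies that rarefaction fronts have size at most $C_T\nu$ on $[0,T]$.

\begin{lemma}\label{l:tv}
If $C_0$ is large and $\eps$ is small, then for every $T$ the bounds \eqref{e:boot} hold on $[0,T]$, provided $M$ is large and $\nu$ is small.
\end{lemma}

\begin{proof}
It suffices to improve \eqref{e:boot} by a factor $2$ as long as it holds. For fronts $\alpha,\beta$ of different families, let $q_{\alpha\beta}\in[0,1[$ be the fractional part of the position of the faster front minus that of the slower one. This quantity drops from $1$ to $0$ when the two fronts cross. Set
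\[
\mathcal P=\sum_\alpha p_\alpha,\qquad\mathcal Q=\sum_{\alpha,\beta}p_\alpha|\sigma_\beta|\,q_{\alpha\beta},\qquad\mathcal F=\mathcal V-L\mathcal P+L\mathcal Q,
\]
where the sums are over a period and $L$ is a large constant. Then $\mathcal V/2\le\mathcal F\le2\mathcal V$. By Lemma~\ref{l:int}, the changes at an interaction are as follows.
\begin{itemize}
\item At a crossing, $\Delta\mathcal V\le CI$, $|\Delta\mathcal P|\le CV^2I$ and $\Delta\mathcal Q\le-I/2$.
\item When two shocks merge, $\Delta\mathcal V\le CA$, $\Delta\mathcal P\ge A$ and $\Delta\mathcal Q\le CVA$.
\item When a shock meets a rarefaction of the same family, and $m$ is the smaller strength, $\Delta\mathcal V\le-m$ and $|\Delta\mathcal P|+|\Delta\mathcal Q|\le CV^2m$.
\end{itemize}
So $\mathcal F$ does not increase at interactions. Between interactions, $\dot{\mathcal F}\le CV\mathcal P$.

Normalize the entropy so that $0\le\eta\le C|u|^2$. A weak shock dissipates entropy at a rate at least $c|\sigma|^3$. The other fronts and the speed perturbations cause a total error $e=C_T(\nu+(3/4)^M)$. Thus $\int_0^t\mathcal P\le C\eps^2+e$, and
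\[
\mathcal V(t)\le C\eps+CV(\eps^2+e).
\]
The mean of $u$ is conserved up to an error $e$, so $|w|\le C(\eps+\mathcal V)+e$. Both bounds are smaller than $V/2$.
\end{proof}

By \S\,\ref{ss:wft}, this proves part (1) of Theorem~\ref{T:main}.

\subsection{Wave front-tracking approximation: a one-sided estimate}\label{ss:ole}
The general decay estimate for positive waves \cite{BCol} contains an interaction term, which could be large enough to destroy a weak shock. Here no such term appears.

\begin{lemma}\label{l:ole}
Fix $T$ and $M$, and set $G(T)=12^{3+T/T_0}V$. Up to errors $o(1)$ that vanish uniformly as $\nu\to0$, the following holds on $[0,T]$ for each $i$.
\begin{enumerate}
\item[(a)] At any time, the $i$-rarefaction fronts in an interval of length $D$ have total strength at most $G(T)D+o(1)$.
\item[(b)] During any time interval of length at most $T_0$, the $i$-rarefactions born within distance $D$ of an $i$-line have total strength at birth at most $G(T)D+o(1)$.
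\end{enumerate}
\end{lemma}

\begin{proof}
At time $0$, (a) holds with the constant $2V$. Suppose that it holds at time $t_0$ with a constant $G\ge2V$. We prove that, on $[t_0,t_0+T_0]$, (a) holds with $12G$ and (b) holds with $G$. Iteration then gives the lemma.

For $D\ge1$ both claims follow from periodicity and \S\,\ref{ss:quant}. For $D\le1$ we prove, by induction on $m\le M$, the statements (a$_m$) and (b$_m$) in which only rarefactions of order at most $m$ are counted. Statement (b$_0$) is trivial.

\step1{(a$_{m-1}$) and (b$_{m-1}$) imply (b$_m$)} By Lemma~\ref{l:int}, an $i$-rarefaction of order at most $m$ is born from a shock $\sigma$ of a family other than $i$ and a rarefaction $\sigma'$ of order at most $m-1$. Its strength is at most $CV|\sigma|\sigma'$.

An elementary wave of another family passes through the $D$-neighborhood of the $i$-line at most $Cc_0/V$ times, modulo the period. Each passage lasts at most $CD$. A rarefaction met during a passage either lies within distance $CD$ when the passage begins, or is born within distance $CD$ during it. By the induction hypothesis and (T3), the rarefactions of order at most $m-1$ met during a passage have total strength at most $CGD+o(1)$. The total strength born is therefore at most
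\[
CV\cdot\mathfrak m_0\cdot\frac{c_0}V\cdot\big(CGD+o(1)\big)\le GD+o(1).
\]

\step2{(b$_m$) implies (a$_m$)} Consider the $i$-rarefaction trajectories of order at most $m$ that lie, at time $t$, in an interval of length $D$. No $i$-shock trajectory can cross one of them. So an $i$-shock trajectory that lies between two of them at some time in $[t_0,t]$ determines a single cut in their left-to-right ordering.

By \eqref{e:count}, we can split them into at most $Cn_0+1$ consecutive classes such that no $i$-shock ever lies between two members of a class during $[t_0,t]$. At time $t$ the classes occupy disjoint intervals, of lengths $D_l$ with $\sum_lD_l\le D$.

Fix a class, and let $\alpha$ be its oldest member. Let $y(s)$ be the distance from $\alpha$ to another member, for the times $s\in[t_0,t]$ at which the latter exists. By \eqref{e:speed}, $\dot y\ge-CE$. By (T2), $\max y\le y(t)+Cc_0\max y$, and so $\max y\le2D_l$.

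Hence the members present at time $t_0$ had total strength at most $4GD_l+o(1)$. By (b$_m$), those born later had total strength at birth at most $2GD_l+o(1)$. By (T3), the class has strength at most $12GD_l+o(1)$ at time $t$. The number of classes is bounded independently of $\nu$, so we can sum over $l$.
\end{proof}

We now fix a sequence $u^n$ of approximations. For each $n$ we take $T=n$, then $M$ large, and then $\nu$ small. We do this so that, on $[0,n]$, all the errors in Lemmas~\ref{l:tv} and~\ref{l:ole}, the sizes of the rarefaction fronts, and $\mathcal V_M$ are at most $1/n$. The sequence $u^n$ converges to the admissible solution $u$. From now on $o(1)$ refers to $n\to\infty$.

\subsection{Persistence of shocks}\label{ss:pers}
A \emph{shock path} of $u^n$ follows a shock front forward in time, through all crossings and mergings, unless it is completely cancelled. The next lemma is the counterpart of \cite[Lemmas 6 and 7]{BCo}.

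\begin{lemma}\label{l:pers}
There is a constant $c_1\in\,]0,c_0]$ such that the following holds on every interval $[s,t]\subseteq[0,T]$ of length at most $\tau:=c_1/G(T)$.
\begin{enumerate}
\item Fix $\theta>0$. For large $n$, a shock path with strength at least $\theta$ at time $s$ has strength at least $\theta/8$ throughout $[s,t]$.
\item If two $i$-shock paths are distinct on $[s,t]$, their distance $y$ satisfies
\[
y(t)\le2y(s)-c\int_s^t|\sigma|\,dt'+o(1),
\]
where $\sigma$ is the size of either of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=G(T)$.

(1) Suppose that the strength of the $i$-shock path $\gamma$ first falls below $\theta/8$ at a time $t'\le t$. Let $s'$ be the last earlier time at which it falls below $\theta$. A single interaction lowers the strength by at most a small fraction of it, or by $o(1)$. So the strength is at least $3\theta/4$ just after $s'$, and it is less than $\theta$ on $]s',t']$.

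Let $\mathcal A$ be the set of $i$-rarefaction trajectories that hit $\gamma$ during $]s',t']$. Let $m$ be the strength they cancel from $\gamma$. By (T3), $\theta/8\ge3\theta/8-2m$, that is, $m\ge\theta/8$. Let $D$ be the largest distance between $\gamma$ and a member of $\mathcal A$ during $]s',t']$. By Lemma~\ref{l:ole} and (T3),
\begin{equation}\label{e:m}
m\le CGD+o(1).
\end{equation}

Fix $\alpha\in\mathcal A$, and a time $r>s'$ at which $\alpha$ exists and has not yet hit $\gamma$. Let $\Sigma(r)$ be the strength of the $i$-shocks between $\alpha$ and $\gamma$, with $\gamma$ included. By the time $\alpha$ hits $\gamma$, each of these shocks has been cancelled or has merged into $\gamma$. The rarefactions responsible for the cancellations belong to $\mathcal A$, or lie between $\alpha$ and $\gamma$ at time $r$, or are born there later. By Lemma~\ref{l:ole}, their total strength is at most $CGD+o(1)$. So (T3) gives
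\[
\Sigma(r)\le C\theta+CGD+o(1).
\]
By \eqref{e:speed}, $\alpha$ approaches $\gamma$ at a rate at most $C\Sigma+CE$. Integrating backward from the hitting time and using (T2), we find
\[
D\le C\tau(\theta+GD)+Cc_0D+o(1).
\]
For small $c_1$ this yields $D\le C\tau\theta+o(1)$. Then \eqref{e:m} gives $m\le Cc_1\theta+o(1)<\theta/8$, a contradiction.

(2) By \eqref{e:speed} and Lemma~\ref{l:ole}(a), $\dot y\le CGy+CE-c|\sigma|+o(1)$. By (T2), the integral of $CGy+CE$ is at most $\frac12\max y$. This gives first $\max y\le2y(s)+o(1)$, and then the claim.
\end{proof}

To avoid repeated extraction of subsequences, we take limits along a fixed free ultrafilter on $\mathbb N$. The phrase ``for large $n$'' is understood accordingly. Let $\Gamma_i$ be the set of all locally uniform limits of sequences of $i$-shock paths of $u^n$ whose starting points converge and whose initial strengths are bounded away from $0$. By Lemma~\ref{l:pers}(1), such paths keep a strength bounded away from $0$ on every bounded time interval. Their limits are therefore defined for all later times.

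\begin{lemma}\label{l:web}
The families $\Gamma_i$ form a $\delta$-web with $\delta=CV$, which is invariant under integer translations. It is tame on every subinterval of $[0,T]$ of length at most $c_1/G(T)$. Every $i$-curve is an $i$-shock of $u$ after its starting time.
\end{lemma}

\begin{proof}
Property (W1) and the invariance are clear, and (W3) follows from Lemma~\ref{l:pers}(2).

Suppose that curves of different families meet at a point $P$ after both have started. By transversality, the approximating paths cross at points $P^n\to P$. Their strengths there are at least some $\theta>0$. Since $\mathcal V_M\to0$, the accurate solver is used for large $n$. By Lemma~\ref{l:int}, a shock of the third family, with strength at least $c\theta^4$, is born at $P^n$. This proves (W2).

Finally, set $W=w_1+w_2+w_3$. Across every shock front, $W$ decreases by at least half the strength. Let $\gamma=\lim\gamma^n\in\Gamma_i$, and let $t$ be later than its starting time. By Lemma~\ref{l:ole}(a), there is $\theta>0$ such that
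\[
W(u^n(t,y))-W(u^n(t,x))\le3G(t)(y-x)-\theta+o(1)\qquad\text{whenever }x<\gamma^n(t)<y .
\]
Passing to the limit in $L^1_{\rm loc}$, we see that $u(t,\cdot)$ jumps at $\gamma(t)$. By \S\,\ref{ss:wft} and (W1), the jump is a Lax $i$-shock for a.e.~$t$.
\end{proof}

\subsection{Shock generation analysis}\label{ss:gen}
In this paragraph and in the next one, constants may also depend on $\kappa$, $C_0$ and $c_0$.

\begin{lemma}\label{l:form}
There are $K_1,\theta_0>0$, depending only on $\kappa$ and $f$, such that the following holds for small $\eps$. For large $n$ and each $i$, the approximation $u^n$ has an $i$-shock front of strength at least $\theta_0\eps$ at some time in $[K_1/\eps,K_1/\eps+1]$.
\end{lemma}

\begin{proof}
Set $K_1=4/(\kappa\min_ig_i(0))$. Choose a time $t$ in the stated interval at which no interaction occurs.

\step1{backward characteristics} From a point $(t,x)$ that is not on a front we trace backward a polygonal line $x(s)$, $0\le s\le t$. It moves with speed $\lambda_i(u^n)$, except that it runs alongside any $i$-rarefaction front it approaches. By the Lax inequalities it never reaches an $i$-shock. It is never squeezed between two $i$-fronts, because each interaction has at most one outgoing $i$-front. After an arbitrarily small perturbation, the line avoids all interaction points, crosses no $i$-front, and satisfies $\int_0^t|\dot x-\lambda_i(u^n)|\,ds=o(1)$. We choose these lines periodically, and we write $y=x(0)$.

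Along such a line, $w_i$ changes only across non-physical fronts and across shocks of the other families. In the latter case it changes by $O(\eps^2|\sigma|)$. By (T1), for large $n$ we have
\begin{equation}\label{e:wi}
w_i(u^n(s,x(s)))=w_i(u_0(y))+O(\eps^2).
\end{equation}
Expanding $\lambda_i$ at $0$, we get
\[
x-y=\lambda_i(0)t+g_i(0)\,t\,w_i(u_0(y))+\sum_{j\ne i}\partial_j\lambda_i(0)\int_0^tw_j\,ds+O(\eps).
\]
For $j\ne i$, the flux of $l_j(0)\cdot u^n$ through the line is $(\lambda_j(0)-\lambda_i(0))w_j+O(\eps^2)$. Two lines that end in the same period stay at bounded distance, so the integral of $u^n$ between them is $O(\eps)$. By conservation, $\int_0^tw_j\,ds$ is the same for all lines up to $O(\eps)$. Hence there is a number $\bar x$, independent of the line, such that
\begin{equation}\label{e:X}
X(y):=y+g_i(0)\,t\,w_i(u_0(y))=x+\bar x+O(\eps).
\end{equation}

\step2{the feet of the characteristics have a gap} By \eqref{e:data}, the oscillation of $w_i(u_0)$ is at least $\kappa\eps/2$. So there are $z_1<z_2\le z_1+1$ with $X(z_1)-X(z_2)\ge1$. The function $X$ has a Lipschitz constant $L_1$ that depends only on $\kappa$ and $f$.

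Choose an increasing sequence $(x_m)_{m\in\mathbb Z}$, unbounded in both directions, with gaps at most $\eps$ and with at most one front in each gap. Let $y_m$ be the corresponding feet, so that $y_m\to\pm\infty$ as $m\to\pm\infty$.

Suppose that $y_{m+1}-y_m<1/(4L_1)$ for all $m$. Let $m_1\le m_2$ be the first indices with $y_m\ge z_1$ and $y_m\ge z_2$, respectively. Then \eqref{e:X} gives $x_{m_1}-x_{m_2}\ge1/2-O(\eps)>0$, which is impossible.

So $y_{m+1}-y_m\ge1/(4L_1)$ for some $m$. By \eqref{e:X} and \eqref{e:wi},
\[
w_i(u^n(t,x_{m+1}))-w_i(u^n(t,x_m))\le-\theta_0\eps
\]
for a suitable $\theta_0>0$. Only an $i$-shock can carry such a jump.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{T:main}}\label{ss:end}
We take the system of Lemma~\ref{l:ex}. Fix $\Lambda\ge64$ as in Proposition~\ref{p:web}, and set
\[
t_1=K_1/\eps+1,\qquad\tau=c_1/G(t_1+T_0).
\]
Then $c/\eps\le\tau\le T_0$, and the web is tame on $[t_1,t_1+\tau]$. By Lemma~\ref{l:form}, there are curves $\gamma_i\in\Gamma_i$ that start by time $t_1$. By Lemma~\ref{l:pers}(1), the paths approximating $\gamma_2$ have strength at least $\theta_0\eps/8$ on $[t_1,t_1+\tau/2]$.

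\step1{we find a $2$-curve close to $\gamma_2$} Let $d>0$ be small, depending only on $\kappa$ and $f$. The curve $\gamma_1$ crosses the integer translates of $\gamma_3$ one after another. Consecutive crossing points differ by $(1/(a+b),-1/b)+O(\delta)$ in the $(t,x)$ plane, and a $2$-curve starts at each of them.

Since $b$ is irrational, there is $m_0=m_0(d)$ such that the points $m/b$, $1\le m\le m_0$, meet every arc of length $d/2$ in $\R/\mathbb Z$. Take $\eps$ so small that $m_0\delta\ll d$. At the time $t_2=t_1+m_0+2$, some translate $\tilde\gamma$ of one of these $2$-curves satisfies
\[
d\le\tilde\gamma(t_2)-\gamma_2(t_2)\le3d .
\]

\step2{these two curves merge} For small $\eps$ we have $t_2\le t_1+\tau/4$. Suppose that the approximating paths were still distinct at time $t_2+\tau/4$. By Lemma~\ref{l:pers}(2), their distance would be at most $6d-c\theta_0\eps\tau+o(1)$. This is negative if $d$ is small, because $\eps\tau\ge c$. So the two curves first meet at a time $t_*\le t_1+\tau/2$. By (W1), $t_*\ge t_2+d/(2\delta)\ge t_2+10$ for small $\eps$.

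\step3{the $3$-shocks become dense and remain so} A translate of $\gamma_1$ crosses $\tilde\gamma$ at a time $s_0\in\,]t_2,t_2+2]$. Proposition~\ref{p:web} applies with $\gamma=\gamma_2$ and $\zeta_0=\gamma_2+1$. At time $t_3=t_*+\Lambda R_*$ the $3$-curves are dense in an interval of length at least $2$. By periodicity they are dense in $\R$.

Density persists. Indeed, a chain of curves running from $-\infty$ to $+\infty$ with gaps at most $d'$ has gaps at most $2d'$ at the end of any interval of tameness. Finitely many such intervals cover any bounded time interval.

\step4{the other two families} For every $d'>0$, the $3$-curves cross $\gamma_1$ during $[t_3+1,t_3+3]$ at times that leave gaps at most $d'$. The $2$-curves born at these points have gaps at most $Cd'$ at time $t_3+3$, by (W3). They span an interval of length greater than $1$. So the $2$-curves are dense in $\R$ at time $t_3+3$. The crossings with $\gamma_2$ give the same conclusion for the $1$-curves. As in Step 3, both properties persist.

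Since $t_3+3\le t_1+T_0\le K/\eps$ for a suitable $K$, Lemma~\ref{l:web} completes the proof. \qed

\subsection{Proof of Theorem~\ref{T:line}}\label{ss:line}
The last assertion of the theorem follows from Lemmas~\ref{l:int} and~\ref{l:open}. For the rest we assume only (S). As in \cite{CS}, we add a weak compression to the data so that no rarefaction appears. We choose large constants $H$, $\Lambda$, $R$, in this order, and then a small $\eps$. It suffices to obtain total variation $C\eps$.

\step1{the data} Let $\rho\ge0$ be smooth, compactly supported, and positive on $[-R,R]$, with $\int\rho\le4\eps$. We require that $\rho$ has integral at least $\eps$ on each of the three intervals of length $\eps^2$ centered at $0$, $H\eps$ and $1$. Let $\bar u\in C_c^\infty$ have total variation less than $C\eps$ and satisfy $\bar u'=-\rho\sum_ir_i(0)$ on $[-R,R]$.

Let $\mathfrak B$ be a neighborhood of $\bar u$ in $\mathcal S(\R;\R^3)$ so small that every $u_0\in\mathfrak B$ has total variation less than $C\eps$ and satisfies
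\[
l_i(u_0)\cdot u_0'\le-\rho/2\qquad\text{on }[-R,R],\quad i=1,2,3.
\]
We shall only look at a bounded region that depends on $H$ and $\Lambda$. By finite speed of propagation, for large $R$ we may replace $u_0$ by constants outside $[-R,R]$.

\step2{the web} We sample this datum on fine grids and apply the standard algorithm of \S\,\ref{ss:wft}. The initial Riemann problems produce only shocks. By (S), all physical fronts are shocks at all times.

Wave tracing now gives a total mass at most $C\eps$, and any two elementary waves meet at most once. So (T1)--(T3) hold on $[0,\infty[$, with $C\eps$ in place of $Cc_0$. Two merging shocks produce a shock stronger than either of them. Hence a shock path always keeps half of its strength. Formula \eqref{e:speed} holds with an additional error $o(1)$. It shows that the distance $y$ between two distinct $i$-shock paths satisfies
\begin{equation}\label{e:coll}
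y(t)\le2y(s)-c\int_s^t\Sigma\,dt'+o(1),
\end{equation}
where $\Sigma$ is the strength of the $i$-shocks between the two paths, endpoints included.

Define $\Gamma_i$ as in \S\,\ref{ss:pers}. These families form a $C\eps$-web that is tame on $[0,\infty[$. For (W2), note that two shocks of strength at least $\theta$ interact by the accurate solver when $n$ is large. By (S) and compactness, the shock they create has strength bounded away from $0$. The curves are shocks of $u$, by the argument of Lemma~\ref{l:web} with $W=\sum_il_i(0)\cdot u$.

\step3{the configuration} In each of the three short intervals, the initial $i$-shocks have total strength at least $\eps/3$. The interactions change this amount by $O(\eps^2)$. By \eqref{e:coll}, these shocks merge by time $C\eps$ into a single shock of strength at least $\eps/4$. We obtain $2$-curves $\gamma,\tilde\gamma,\zeta_0$ starting near $0$, $H\eps$, $1$, respectively. We also obtain a $1$-curve starting near $1$, which crosses $\tilde\gamma$ before time $2$.

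The speeds of $\gamma$ and $\tilde\gamma$ differ by at most $C\eps$. So for large $H$ they do not meet before time $10$. By \eqref{e:coll}, they meet at a time $t_*\le T_+:=CH$. For small $\eps$, the hypotheses of Proposition~\ref{p:web} hold, and $|x_*|\le1$.

\step4{conclusion} At time $t_*+\Lambda R_*$, the $3$-curves are dense in $x_*+[\Lambda/64,3\Lambda/64]$. By (W1) and (W3), they are dense in
\[
\Omega=\big]T_++\Lambda R_*,\ T_++\Lambda R_*+1\big[\ \times\ \Big]\frac\Lambda{64}+b(T_++1)+3,\ \frac{3\Lambda}{64}-3\Big[ .
\]
This rectangle does not depend on $u_0\in\mathfrak B$, and it is nonempty if $\Lambda$ is large. \qed

\section*{Notation}
\noindent
\begin{tabular}{ll}
$-a,\,0,\,b$ & the characteristic speeds at $u=0$, see \eqref{e:norm}\\
$\sigma,\ p$ & the size of a wave, and the cube of its negative part\\
$c_{ki}$ & the cubic coefficients of the shock curves, see \eqref{e:cubic}\\
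$\Gamma_i$ & the $i$-curves of a web, see \S\,\ref{ss:web} and \S\,\ref{ss:pers}\\
$V,\ T_0$ & the bound $C_0\eps$ on the variation per period, and the time $c_0/V$\\
$M,\ \nu$ & the parameters of the approximation, see \S\,\ref{ss:def}\\
$G(T)$ & the one-sided Lipschitz bound, see Lemma~\ref{l:ole}
\end{tabular}

\end{document}
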